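\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\renewcommand{\thetrma}{\Alph{trma}}

\title{Kolmogorov widths of an intersection of balls in a mixed norm:
the case $q<\min\{2,\sigma\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We estimate the Kolmogorov $n$-widths of an intersection of mixed-norm balls
in $l^{m,k}_{q,\sigma}$ for $1\le q<\min\{2,\sigma\}$, $\sigma<\infty$,
$n\le mk/2$. For $\sigma\le2$ we find the exact order for an arbitrary family
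when $n\le km^{1-\delta}$, and for one ball for all $n$. For $n\asymp mk$ the
order contains a logarithmic factor, which is found for all finite families
if $\sigma<2$ and for all families if $\sigma=2$. For $\sigma>2$ the widths
are found up to a logarithmic factor, which is removed for finite families in
a general position when $m$ and $mk/n$ are at least a fixed power of $mk$.
\end{abstract}

\section{Introduction}

This paper deals with the Kolmogorov widths of an intersection of
finite-dimensional balls in the space $l^{m,k}_{q,\sigma}$. For
$2\le q,\sigma<\infty$ their orders were found by Vasil'eva \cite{V24}. We
extend this result to the range
\begin{equation}\label{range}
1\le q<\min\{2,\sigma\},\qquad \sigma<\infty .
\end{equation}
Here the norm of a vector can be decreased by moving its entries to other
columns, and the answer has a different form.

We begin with the notation. Let $m,k\in\N$, $N=mk$,
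$I=\{1,\dots,m\}\times\{1,\dots,k\}$. The sets $\{1,\dots,m\}\times\{j\}$ are
called columns, and $j(a)$ is the number of the column containing $a\in I$.
For $1\le p,\theta\le\infty$, the space $l^{m,k}_{p,\theta}$ is $\R^I$ with
the norm
$$
\|x\|_{p,\theta}=\Bigl(\sum_{j=1}^k\Bigl(\sum_{i=1}^m|x_{i,j}|^p
\Bigr)^{\theta/p}\Bigr)^{1/\theta}
$$
(modified as usual for infinite exponents), and $B^{m,k}_{p,\theta}$ is its
unit ball. We write $\|x\|_p$ for the ordinary $l_p$-norm and $x_E$ for the
vector equal to $x$ on $E$ and to zero elsewhere. The Kolmogorov width of a
set $M$ in a normed space $X$ is
$$
d_n(M,X)=\inf_{\dim L\le n}\ \sup_{x\in M}\dist(x,L),
$$
where $L$ runs over linear subspaces of $X$.

Given a nonempty set $A$, numbers $\nu_\alpha>0$ and distinct pairs
$(p_\alpha,\theta_\alpha)\in[1,\infty]^2$, $\alpha\in A$, we put
$$
M=\bigcap_{\alpha\in A}\nu_\alpha B^{m,k}_{p_\alpha,\theta_\alpha},
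\qquad X=l^{m,k}_{q,\sigma}.
$$
The closest earlier results on $d_n(M,X)$, $n\le N/2$, are the following.
\begin{enumerate}
\item For $k=1$, $q<\infty$ the orders were obtained by Galeev \cite{Gal}
($n=m/2$) and by Vasil'eva \cite{V22}.
\item The case $2\le q,\sigma<\infty$ is settled in \cite{V24}, and its
analogue for any number of indices in \cite{V25a}.
\item For $1\le q=\sigma\le2$, see \cite{MR1,V25b}.
\item For one ball, Malykhin and Ryutin \cite{MR2} described the parameters
for which $d_n\asymp d_0$. If $q,\sigma\le2$, this relation holds except when
\begin{equation}\label{exc}
q<\sigma\le2,\qquad p>q,\qquad \theta<\sigma .
\end{equation}
In the case \eqref{exc} they showed that one gains some small power of
$\min\{m,k\}$. The example
$d_{m(m-1)/2}(B^{m,m}_{\infty,1},l^{m,m}_{1,2})\asymp m^{1/2}$ is given in
\cite{MR1}.
\end{enumerate}

From now on \eqref{range} holds and $1\le n\le N/2$. The constants $c$, $C$
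and those implicit in $\lesssim$, $\gtrsim$, $\asymp$ depend only on
$q,\sigma$, unless other parameters are indicated. We assume that
$\inf_\alpha\nu_\alpha>0$, since otherwise $M=\{0\}$. Let
$$
K=\frac{mk}{n},\qquad \gamma=\frac1q-\frac1\sigma,\qquad
\bar\sigma=\min\{\sigma,2\}.
$$
On the rectangle $\Pi=[1,m]\times[1,k]$ we define the following functions of
$(r,l)$:
\begin{gather*}
\nu=\inf_{\alpha\in A}\nu_\alpha r^{-1/p_\alpha}l^{-1/\theta_\alpha},\qquad
F_0=r^{1/q}l^{1/\sigma},\\
F_1=k^{1/\sigma}\Bigl(\frac{Krl}{k}\Bigr)^{1/q},\qquad
F_2=k^{1/\sigma}\Bigl(\frac{Krl}{k}\Bigr)^{1/\bar\sigma}.
\end{gather*}
We set
$$
\Psi=\max_\Pi\ \nu\cdot\min\{F_0,\ F_1+F_2\}.
$$

\begin{Trm}\label{t1}
Let $1\le q<\sigma\le2$, $p=\max\{q,\inf_\alpha p_\alpha\}$,
\begin{equation}\label{J}
J=\min\Bigl\{1+\frac{\log m}{\log K},\ \frac1{1/q-1/p}\Bigr\}
\qquad(1/0=\infty).
\end{equation}
Then $\Psi\lesssim d_n(M,X)\lesssim J\Psi$. In particular, if $\delta>0$ and
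either $n\le km^{1-\delta}$ or $\inf_\alpha p_\alpha\ge q+\delta$, then
$$
d_n(M,X)\underset{q,\sigma,\delta}{\asymp}\Psi .
$$
\end{Trm}

Together with \cite{MR2}, the next corollary gives the orders of the widths of
one ball for all $1\le q,\sigma\le2$ and all $n\le mk/2$.

\begin{Cor}\label{c1}
Let \eqref{exc} hold, and let
$\lambda_1=\min\{1,(1/\theta-1/\sigma)/\gamma\}$,
$\lambda_2=\min\{1,(1/q-1/p)/\gamma\}$. Then
$$
d_n(B^{m,k}_{p,\theta},X)\underset{p,q,\sigma}{\asymp}
m^{1/q-1/p}\min\bigl\{1,\ (K^{1/q}k^{-\gamma})^{\lambda_1}
+(K^{1/\sigma}m^{-\gamma})^{\lambda_2}\bigr\}.
$$
\end{Cor}

Already for two balls, $\Psi$ need not be the order of the width when
$n\asymp mk$. To describe the true order, for real $T\ge2$ we put
$$
G_T=T^{1/\sigma-1/2}(rl)^{1/\sigma},\qquad
H_T=T^{1/q-1/2}\Bigl(\frac mr\Bigr)^{1/T}k^{-\gamma}(rl)^{1/q},
$$
$$
\Psi^*=\max_\Pi\ \nu\cdot\min\Bigl\{F_0,\ \min_{T\ge2}(G_T+H_T)\Bigr\}.
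$$

\begin{Trm}\label{t2}
Let $1\le q<\sigma\le2$, $\delta>0$, $\delta mk\le n\le mk/2$. Then
$d_n(M,X)\gtrsim\Psi^*$, and the following assertions hold.
\begin{enumerate}
\item If $\sigma=2$, then for an arbitrary set $A$
$$
d_n(M,X)\underset{q,\delta}{\asymp}\Psi^*\asymp
\max_\Pi\nu\cdot\min\Bigl\{r^{\frac1q}l^{\frac12},\ (rl)^{\frac12}
+(rl)^{\frac1q}\Bigl(\frac{\log(em/r)}k\Bigr)^{\frac1q-\frac12}\Bigr\}.
$$
\item If $\sigma<2$ and $A$ is finite, then $d_n(M,X)\asymp\Psi^*$. The
constants depend on $q,\sigma,\delta$ and the exponents
$p_\alpha,\theta_\alpha$, but not on $m,k,n$ or the radii $\nu_\alpha$.
\end{enumerate}
\end{Trm}

For example, if $1\le s\le m$ and $n=\lfloor mk/2\rfloor$, then
$$
d_n(B^{m,k}_{\infty,1}\cap sB^{m,k}_{1,1},\,l^{m,k}_{1,2})\asymp
\min\Bigl\{s,\ \sqrt s+s\sqrt{\frac{\log(em/s)}k}\Bigr\},
$$
whereas $\Psi\asymp\sqrt s+s/\sqrt k$. So the factor $J$ in Theorem \ref{t1}
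cannot be replaced by a constant.

Let $\sigma>2$. We say that a finite family is in a general position if
$p_\alpha\ne2$, $\theta_\alpha\ne2$ for all $\alpha$, and no line through two
different points among $(1/q,1/\sigma)$ and $(1/p_\alpha,1/\theta_\alpha)$,
$\alpha\in A$, contains $(1/2,1/2)$.

\begin{Trm}\label{t3}
Let $1\le q<2<\sigma<\infty$. Then
$\Psi\lesssim d_n(M,X)\lesssim\Psi\log^4N$. If the family is finite and in a
general position, and $\min\{m,K\}\ge N^\delta$ with $\delta>0$, then
$d_n(M,X)\asymp\Psi$, with constants depending only on $q,\sigma,\delta$ and
the exponents $p_\alpha,\theta_\alpha$.
\end{Trm}

Thus, in the whole range \eqref{range} the widths are determined up to a
logarithmic factor. We do not find the exact order in the following cases:
$\sigma\le2$ with both $K$ and $J$ unbounded; $\sigma<2$ with $n\asymp mk$,
infinite $A$ and unbounded $J$; $\sigma>2$ without the additional assumptions
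of Theorem \ref{t3}.

The upper estimates are proved in \S2. The estimate $d_n\gtrsim\Psi$ is proved
in \S3, and the estimate $d_n\gtrsim\Psi^*$ in \S4.

\section{Auxiliary assertions and proof of the upper estimates}

We need two classical results.

\begin{trma}[Kashin \cite{Kas}]\label{kas}
For each $\delta\in(0,1)$ there is $\kappa\in(0,1/4]$ such that, for each
$t\in\N$, some subspace $L_0\subset\R^t$ with $\dim L_0\le\delta t$ satisfies
$\|\zeta\|_1\ge2\sqrt{\kappa t}\,\|\zeta\|_2$ for all $\zeta\perp L_0$.
\end{trma}

\begin{trma}[Hoffman \cite{Hof}]\label{hof}
Let $\ell_1,\dots,\ell_d$ be linear functionals on $\R^2$, and let the set
$\{\xi:\ell_i(\xi)\le c_i,\ 1\le i\le d\}$ be nonempty. Then the distance from
any $\xi$ to this set is at most $C\max_i(\ell_i(\xi)-c_i)_+$, where $C$
depends only on $\ell_1,\dots,\ell_d$.
\end{trma}

\subsection{Decomposition of the intersection}

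On $\Pi$ we use the coordinates $\xi=(\log r,\log l)$. In these coordinates
$\log\nu$ is concave and Lipschitz with an absolute constant. A function
$\varphi=c\,r^{1/u}l^{1/v}$ with $c>0$, $u,v\in[1,\infty]$ is called a
monomial, and we put $\|x\|_\varphi=c\|x\|_{u,v}$. The functions
$F_0,F_1,F_2,G_T,H_T$ are monomials, and $\|\cdot\|_{F_0}$ is the norm of $X$.

\begin{Lem}\label{dec}
Let $\varphi_1,\dots,\varphi_d$ be monomials with
$\nu\min_i\varphi_i\le\varepsilon$ on $\Pi$. Then for each $x\in M$ there is a
partition $I=E_1\sqcup\dots\sqcup E_d$ such that
$\|x_{E_i}\|_{\varphi_i}\le\varepsilon$ for all $i$.
\end{Lem}

\begin{proof}
By the minimax theorem, there are $\lambda_i\ge0$, $\sum\lambda_i=1$, such
that the monomial $\varphi=\prod\varphi_i^{\lambda_i}=c\,r^{1/u}l^{1/v}$
satisfies $\nu\varphi\le\varepsilon$ on $\Pi$. Let $\varepsilon'>\varepsilon$.
By the same theorem, some finite convex combination
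$(\log\bar\nu,1/p,1/\theta)$ of the points
$(\log\nu_\alpha,1/p_\alpha,1/\theta_\alpha)$ satisfies
$\bar\nu r^{-1/p}l^{-1/\theta}\varphi\le\varepsilon'$ on $\Pi$. H\"older's
inequality gives $M\subset\bar\nu B^{m,k}_{p,\theta}$ (cf.\ \cite{V24}), so
$$
\|x\|_\varphi\le c\,m^{(1/u-1/p)_+}k^{(1/v-1/\theta)_+}\bar\nu\le\varepsilon'.
$$
Hence $\|x\|_\varphi\le\varepsilon$.

Now we use the standard Calder\'on factorization. There are $\mu_a\ge0$ with
sum at most 1 in each column, and $\pi_j\ge0$ with sum at most 1, such that on
the support of $x$ we have $\mu_a\pi_{j(a)}>0$ and
$|x_a|\varphi(1/\mu_a,1/\pi_{j(a)})\le\varepsilon$. Since
$\min_i\varphi_i\le\varphi$ on $(0,\infty)^2$, we can put each such $a$ into a
set $E_i$ for which $|x_a|\varphi_i(1/\mu_a,1/\pi_{j(a)})\le\varepsilon$.
This gives $\|x_{E_i}\|_{\varphi_i}\le\varepsilon$.
\end{proof}

Applying the lemma to the pairs $\{F_0,\varphi_i\}$ and taking the union of
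the sets corresponding to $F_0$, we obtain

\begin{Cor}\label{c2}
If $\nu\min\{F_0,\varphi_i\}\le\varepsilon$ on $\Pi$ for each $i=1,\dots,d$,
then every $x\in M$ can be written as $x'+x''$, where
$\|x'\|_X\le d\varepsilon$ and $\|x''\|_{\varphi_i}\le\varepsilon$ for all $i$.
\end{Cor}

\subsection{Weights and random partitions}

Let $\tau=1/(q\gamma)$ be the exponent conjugate to $\sigma/q$. A weight is a
vector $\omega\in\R^k_+$ with $\|\omega\|_\tau\le1$; we write
$\omega(a)=\omega_{j(a)}$. By duality and the minimax theorem, the distance in
$X$ to a subspace $L$ satisfies
\begin{equation}\label{mm}
\dist(x,L)^q=\max_\omega\inf_{y\in x+L}\sum_{a\in I}\omega(a)|y_a|^q .
\end{equation}
Fix $\beta_0\in(1,\min\{2,\tau\})$. For a weight $\omega$ and $\lambda>0$ let
$u(\lambda)=\sum_{j:\,\omega_j>\lambda}(\omega_j/\lambda)^{\beta_0}$. This
function is nonincreasing, and
$\#\{j:\omega_j>\lambda\}\le u(\lambda)\le\lambda^{-\tau}$. For any finite
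sequence $w=(w_i)$ and any $R>0$ we have
\begin{equation}\label{layer}
\int_0^\infty\max_{|E|\le u(\lambda)/R}\ \sum_{i\in E}|w_i|^q\,d\lambda
\lesssim R^{-1/\tau}\|w\|_\sigma^q .
\end{equation}
Indeed, let $|w_1|\ge|w_2|\ge\dots$, and let $\Lambda_i$ be the length of the
interval $\{\lambda>0:u(\lambda)\ge iR\}$. The integral equals
$\sum|w_i|^q\Lambda_i\le\|w\|_\sigma^q\|\Lambda\|_\tau$, and
$\|\Lambda\|_\tau^\tau\le\frac\tau R\int_0^\infty\lambda^{\tau-1}u(\lambda)
\,d\lambda\le\frac{\tau}{R(\tau-\beta_0)}$.

Our subspaces are built from partitions of $I$ into cells of size $t$, where
$2\le t\le k$. If $t$ does not divide $k$, we append fewer than $t$ zero
columns and, at the end, project the subspace onto the original coordinates.
The projection increases neither the dimension nor the error, and $k$ is at
most doubled. We allow for this factor 2 when counting dimensions, and
otherwise assume that $t$ divides $k$.

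Split the columns into $t$ bands of $k/t$ columns. Label the points of each
band by $1,\dots,N/t$ in a uniformly random order, independently for different
bands. A cell consists of the $t$ points with the same label, and $\Gamma(a)$
denotes the cell containing $a$. Suppose that we have revealed the labels of
some points, and that at most $N/(2t)$ different labels occur among them. Then
the unrevealed points with a given label are conditionally independent, and
each of them lies in a given column of its band with probability at most
$2t/k$.

For $0<\rho\le1$, a set $S\subset I$ is called $\rho$-dense if it has more
than $\rho m$ points in every column that it meets. The number of $\rho$-dense
sets of cardinality $s$ is at most
\begin{equation}\label{count}
\bigl(e^2\rho^{-1}\max\{1,k/s\}\bigr)^s .
\end{equation}
Indeed, the columns can be chosen in at most $(e\max\{1,k/s\})^s$ ways, and
together they contain at most $s/\rho$ points.

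\begin{Lem}\label{load}
Let $1<\beta\le2$, $\beta'=\beta/(\beta-1)$. There is $D=D(\beta)\ge2$ with
the following property. Let $S\subset I$, $|S|=s\ge1$,
$0<u\le\min\{st,k/D\}$. Then, outside an event of probability at most
\begin{equation}\label{fail}
\bigl[D(t^{1-\beta}u/k+st/N)\bigr]^{s/8},
\end{equation}
there is $S'\subset S$ with $|S'|\ge s/2$ for which the numbers
$$
f_j=\#\{a\in S':\ \Gamma(a)\setminus\{a\}\text{ meets the $j$th column}\}
$$
satisfy $\|f\|_{\beta'}\le D\,st\,u^{-1/\beta}$.
\end{Lem}

\begin{proof}
We may assume that the bracket in \eqref{fail} is less than 1, so that
$s\le N/(2t)$. First reveal the labels of the points of $S$ one at a time.
Each of them repeats an earlier label with conditional probability at most
$2st/N$. Hence, outside an event of probability at most $2^s(2st/N)^{s/8}$,
there are fewer than $s/8$ repetitions. In this case at least $3s/4$ points of
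$S$ share their cell with no other point of $S$.

Now reveal the cells of these points one at a time. We start with
$S'=\varnothing$, and $f$ always corresponds to the current set $S'$. Put
$\Lambda=st/u\ge1$. For the current point $a$ and
$b\in\Gamma(a)\setminus\{a\}$, let $Y_b=(f_{j(b)}/\Lambda)^{\beta'-1}$. We add
$a$ to $S'$ if $\sum_bY_b\le2t$, and reject it otherwise. An addition
increases $\sum f_j^{\beta'}$ by at most
$\beta'\sum_b(f_{j(b)}+1)^{\beta'-1}\le D_1t\Lambda^{\beta'-1}$, where
$D_1=3\beta'2^{\beta'-1}$. So at all times
$$
\sum_jf_j^{\beta'}\le D_1st\Lambda^{\beta'-1}=D_1u\Lambda^{\beta'},
$$
which is the required bound for $f$.

The variables $Y_b$ are conditionally independent, and
$$
\sum_b\E Y_b^\beta\le\frac{2t}k\sum_j(f_j/\Lambda)^{\beta'}
\le\frac{2D_1tu}k\le t
$$
if $D\ge2D_1$. By H\"older's inequality, $\sum\E Y_b\le t$. The inequality of
von Bahr and Esseen \cite{BE} gives
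$$
\E\Bigl|\sum(Y_b-\E Y_b)\Bigr|^\beta\le2\sum\E|Y_b-\E Y_b|^\beta
\le8\sum\E Y_b^\beta .
$$
Thus $a$ is rejected with conditional probability at most
$\epsilon=16D_1t^{1-\beta}u/k$. For large $D$ we have $\epsilon\le1$, the
probability of at least $s/4$ rejections is at most $2^s\epsilon^{s/4}$, and
the two exceptional probabilities add up to at most \eqref{fail}.
\end{proof}

\subsection{The upper estimate in Theorem \ref{t1}}

Subspaces of vectors that are constant on the cells of a partition were used
in the case \eqref{exc} by Malykhin and Ryutin \cite{MR2}, who obtained the
partition from a block design. We take several random partitions and choose
between them according to the weight.

\begin{Sta}\label{p1}
Let $K\ge2$ be real, $q\le p\le\infty$, and let $J$ be given by \eqref{J}.
There is a subspace $L$ with $\dim L\le N/K$ such that, for all $x\in\R^I$,
$$
\dist(x,L)\lesssim J\bigl(K^{1/\sigma}\|x\|_\sigma
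+K^{1/q}k^{-\gamma}m^{1/q-1/p}\|x\|_{p,q}\bigr).
$$
\end{Sta}

\begin{proof}
Let $\beta=\beta_0$, $D=D(\beta)$, $\kappa=(\beta-1)/32$,
$d=\lceil2J/\kappa\rceil$, $t=\lceil2dK\rceil$. Note that
$\|x\|_X\le\|x\|_q\le m^{1/q-1/p}\|x\|_{p,q}$. Hence for $t>k$ one can take
$L=\{0\}$. For $t\le k$ we take $d$ independent random partitions, and let $L$
be spanned by the indicators of all their cells. Then $\dim L\le2dN/t\le N/K$.

\emph{Choice of the partitions.} Let $c>0$ be small. For an integer
$u\in[1,ck]$ put $\eta=u/(kt)$ and $\rho=\eta^{\kappa d}$. A pair $(S,u)$ with
$|S|=s$ is called admissible if $S$ is $\rho$-dense and
$u\le st\le t^{1-\beta}mu$. For such a pair the bracket in \eqref{fail} is at
most $2D\eta^{\beta-1}\le\eta^{(\beta-1)/2}$. So the conclusion of Lemma
\ref{load} fails for all $d$ partitions with probability at most $\rho^{2s}$.
Since $k/s\le1/\eta$ and $\kappa d\ge2$, it follows from \eqref{count} that,
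for fixed $s$ and $u$, these probabilities add up to at most
$$
(e^2\rho/\eta)^s\le(e^2\eta)^s\le(8t)^{-s}.
$$
As $\sum_{s\ge1}st(8t)^{-s}<1$, we can fix the partitions so that, for each
admissible pair, the conclusion of Lemma \ref{load} holds for one of them.

\emph{Approximation for a fixed weight.} Let
$$
w(a)=\min\Bigl\{\omega(a),\ \min_{\Gamma\ni a}
\sum_{b\in\Gamma\setminus\{a\}}\omega(b)\Bigr\},
$$
where $\Gamma$ runs over the $d$ cells containing $a$. For each $a$ with
$w(a)<\omega(a)$, subtract from $x$ the indicator of a minimizing cell
multiplied by $x_a$. Denote the result by $y\in x+L$. A cell is used at most
once, since $a$ must be its unique heaviest point. Thus each coordinate of $y$
is a sum of at most $d+1$ terms $\pm x_a$, and
\begin{equation}\label{cost}
\sum_a\omega(a)|y_a|^q\le(d+1)^{q-1}\sum_aw(a)|x_a|^q .
\end{equation}

Let $D'=2(1+D)$, $\lambda_0=(2/(ck))^{1/\tau}$ and
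$E_\lambda=\{a:w(a)>D't\lambda\}$. Suppose that $\lambda\ge\lambda_0$ and
$E_\lambda\ne\varnothing$. Then $u(\lambda)\ge1$, so the integer
$u=\lceil u(\lambda)\rceil$ satisfies $u\le2u(\lambda)\le ck$. Since
$\omega(a)>t\lambda$ on $E_\lambda$, this set meets at most $ut^{-\beta}$
columns. Let $S_\lambda$ be the part of $E_\lambda$ in those columns where it
has more than $\rho m$ points, and let $s=|S_\lambda|$. We claim that $s<u/t$.
Otherwise $(S_\lambda,u)$ is admissible, and for the corresponding $S'$ and
$f$ we get
$$
(1+D)st\lambda<\sum_{a\in S'}w(a)\le\sum_jf_j\omega_j
\le\lambda\|f\|_1+\lambda u^{1/\beta}\|f\|_{\beta'}\le(1+D)st\lambda,
$$
which is impossible. Hence $|S_\lambda|\le2u(\lambda)/t$.

The set $E_\lambda\setminus S_\lambda$ has at most $\rho m$ points in each
column, and $\eta\le\min\{1/t,\lambda_0/\lambda\}$. If $J=1+\log m/\log K$,
then $\rho m<1$ and this set is empty. Otherwise $\kappa d(1-q/p)\ge2$, and we
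apply H\"older's inequality in each column. In both cases
$$
\|x_{E_\lambda\setminus S_\lambda}\|_q^q
\le(\lambda_0/\lambda)^2m^{1-q/p}\|x\|_{p,q}^q .
$$
For $\lambda<\lambda_0$ we use
$\|x_{E_\lambda}\|_q^q\le m^{1-q/p}\|x\|^q_{p,q}$. By \eqref{layer},
$$
\sum_aw(a)|x_a|^q=D't\int_0^\infty\|x_{E_\lambda}\|_q^q\,d\lambda
\lesssim t^{q/\sigma}\|x\|_\sigma^q+tk^{-q\gamma}m^{1-q/p}\|x\|_{p,q}^q .
$$
It remains to use \eqref{mm}, \eqref{cost} and the relations $d\asymp J$,
$t\asymp JK$.
\end{proof}

Let $\sigma\le2$, and let $p$ be as in Theorem \ref{t1}. The right-hand side
in Proposition \ref{p1} equals $J(\|x\|_{F_2}+\|x\|_{\tilde F_1})$, where
$\tilde F_1=(m/r)^{1/q-1/p}F_1$. Clearly $\nu\min\{F_0,F_2\}\le\Psi$. Also
$\nu\min\{F_0,\tilde F_1\}\le\Psi$. For $p=q$ this is obvious. For $p>q$ the
function $\nu r^{1/p}$ is nondecreasing in $r$, so the left-hand side is
largest at $r=m$, where $\tilde F_1=F_1$. Now Corollary \ref{c2} gives
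$d_n(M,X)\lesssim J\Psi$.

To deduce Corollary \ref{c1} from Theorem \ref{t1}, note that for
$\nu=r^{-1/p}l^{-1/\theta}$ the maximum of $\nu\min\{F_0,F_1\}$ is attained at
$r=m$, and that of $\nu\min\{F_0,F_2\}$ at $l=1$. Maximizing over the other
variable, we find that they equal
$m^{1/q-1/p}\min\{1,K^{1/q}k^{-\gamma}\}^{\lambda_1}$ and
$m^{1/q-1/p}\min\{1,K^{1/\sigma}m^{-\gamma}\}^{\lambda_2}$, respectively.

\subsection{The upper estimate in Theorem \ref{t2}}

In this subsection the constants may also depend on $\delta$. We place a
Kashin subspace in each cell. A similar combination of local subspaces and
expansion is used in \cite{GLR} to construct almost Euclidean subspaces of
$l_1^N$.

\begin{Sta}\label{p2}
Let $\sigma\le2$, $0<\delta<1$, $T\ge2$. There is a subspace $L$ with
$\dim L\le\delta N$ such that
$\dist(x,L)\lesssim\|x\|_{G_T}+\|x\|_{H_T}$ for all $x\in\R^I$.
\end{Sta}

\begin{proof}
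Let $1/p=1/q-1/T$, so that
$\|x\|_{H_T}=T^{1/q-1/2}k^{-\gamma}m^{1/T}\|x\|_{p,q}$. Put
$t=\lceil CT\rceil$ with a large $C$. If $t>k$, we take $L=\{0\}$ and use the
inequalities $\gamma\le1/q-1/2$ and $\|x\|_X\le m^{1/T}\|x\|_{p,q}$.

Let $t\le k$. Take $\kappa$ and $L_0$ from Theorem \ref{kas} for $\delta/2$,
and put $R=\kappa t$. We may assume that $R$ is large and $R\ge16T$. If
$|E|\le R$ and $\zeta\perp L_0$, then
$\|\zeta-\zeta_E\|_1\ge\sqrt R\|\zeta\|_2$. By the Hahn--Banach theorem, every
$v\in\R^t$ is congruent modulo $L_0$ to a vector that vanishes on $E$ and has
$l_\infty$-norm at most $R^{-1/2}\|v\|_2$.

Take one partition, and let $L$ be the direct sum of copies of $L_0$ over its
cells. For a weight $\omega$, let $\omega_\Gamma$ be the
$(\lfloor R\rfloor+1)$th largest value of $\omega(a)$ on the cell $\Gamma$.
Choosing as $E$ the $\lfloor R\rfloor$ heaviest points of each cell, we get
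\begin{equation}\label{cost2}
\inf_{y\in x+L}\sum_a\omega(a)|y_a|^q\lesssim
t^{1-q/2}\sum_\Gamma\omega_\Gamma\|x_\Gamma\|_2^q .
\end{equation}

\emph{Choice of the partition.} Let $c=c(\kappa)>0$ be small. Let $U$ be a
union of $u$ columns, $1\le u\le ck$, and put $\eta=u/k$, $\rho=\eta^{R/8}$. A
cell is called $U$-heavy if it has more than $R$ points in $U$. There are at
most $mu/R\le N/(2t)$ such cells. We show that some partition has the
following property: for every $U$, there is no $\rho$-dense set $S$ of
$s\ge16u/R$ points lying in distinct $U$-heavy cells.

Fix $U$ and $S$ with $s\le N/(2t)$, and reveal the cells of the points of $S$
in turn. For a point outside the revealed cells, the number of the other
points of its cell that lie in $U$ is a sum of independent indicators with
mean at most $2t\eta$. So this cell is heavy with conditional probability at
most
$$
(2et\eta/\lfloor R\rfloor)^{\lfloor R\rfloor}\le(4e\eta/\kappa)^{R-1}
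\le\eta^{R/2}.
$$
For given $s$ there are at most $Rs\le(2R)^s$ values of $u$. For given $s,u$
there are at most $(e/\eta)^u\le\eta^{-Rs/8}$ sets $U$ and, by \eqref{count},
at most $(e^2R/(\eta\rho))^s$ sets $S$. Hence the property fails with
probability at most $\sum_{s\ge1}(2e^2R^2c^{R/4-1})^s<1$. We fix a partition
having it.

Given $U$, we form a family $\mathcal F$ of heavy cells as follows. As long as
some column meets more than $\rho m$ heavy cells outside $\mathcal F$, we add
all these cells to $\mathcal F$ and mark their points in that column. The
marked points form a $\rho$-dense set and lie in distinct heavy cells. So at
the end $|\mathcal F|<16u/R$, and the remaining heavy cells together have at
most $\rho m$ points in each column.

\emph{Estimate of \eqref{cost2}.} Let $\lambda\ge\lambda_0=(ck)^{-1/\tau}$,
and let $U$ consist of the columns with $\omega_j>\lambda$. Then
$u\le u(\lambda)\le ck$ and $\eta\le\lambda_0/\lambda$, and the $U$-heavy
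cells are those with $\omega_\Gamma>\lambda$. Since
$\|x_\Gamma\|_2\le\|x_\Gamma\|_\sigma\le\|x_\Gamma\|_q$ and
$\rho^{q/T}\le\eta^2$, H\"older's inequality gives
$$
\sum_{\Gamma:\,\omega_\Gamma>\lambda}\|x_\Gamma\|_2^q\le
\max_{|\mathcal F|\le16u(\lambda)/R}\sum_{\Gamma\in\mathcal F}
\|x_\Gamma\|_\sigma^q+(\lambda_0/\lambda)^2m^{q/T}\|x\|_{p,q}^q .
$$
For $\lambda<\lambda_0$ the left-hand side is at most $m^{q/T}\|x\|^q_{p,q}$.
Integrating in $\lambda$ and using \eqref{layer}, we bound \eqref{cost2} by a
constant times
$$
t^{1-q/2}\bigl(t^{-1/\tau}\|x\|_\sigma^q+k^{-1/\tau}m^{q/T}\|x\|^q_{p,q}\bigr)
\asymp\|x\|_{G_T}^q+\|x\|_{H_T}^q .
$$
Now apply \eqref{mm}.
\end{proof}

We show that at most two values of $T$ suffice for the whole set $M$. Let
$\varepsilon=2\Psi^*$ and $\Pi_0=\{\xi\in\Pi:\nu F_0\ge\varepsilon\}$. This set
is convex and compact. If it is empty, then $d_n(M,X)\le\varepsilon$ by Lemma
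\ref{dec}. Otherwise, for each $\xi\in\Pi_0$ there is $T\ge2$ with
\begin{equation}\label{pt}
\nu(G_T+H_T)\le\varepsilon .
\end{equation}
The function $\Phi(\xi,T)=\log(\nu H_T/\varepsilon)$ is concave in $\xi$,
convex in $\log T$, and increasing for $T\ge(1/q-1/2)^{-1}\log m$. By the
minimax theorem, there is $T_1\ge2$ such that $\Phi(\xi,T_1)\le0$ on all of
$\Pi_0$.

\textbf{Case $\sigma=2$.} Here $G_T$ does not depend on $T$. Hence
$\nu G_{T_1}\le\varepsilon$ and $\nu H_{T_1}\le\varepsilon$ on $\Pi_0$, and
Corollary \ref{c2} with Proposition \ref{p2} gives
$d_n(M,X)\lesssim\varepsilon$. The explicit form of $\Psi^*$ follows from
$\min_{T\ge2}T^{1/q-1/2}(m/r)^{1/T}\asymp(\log(em/r))^{1/q-1/2}$.

\textbf{Case $\sigma<2$, $A$ finite.} Now the constants may depend on the
exponents. For $\xi\in\Pi_0$ define $T(\xi)\ge2$ by the equation
$\nu G_{T(\xi)}=\varepsilon$, and let $T_0=\min_{\Pi_0}T(\xi)$. The number $T$
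in \eqref{pt} is at most $T(\xi)$. By the convexity of $\Phi$ in $\log T$,
\begin{equation}\label{conv}
\Phi(\xi,T(\xi))\le0\quad\text{whenever }T(\xi)\le T_1 .
\end{equation}
Let $\xi\in\Pi_0$ and $T(\xi)=T_0e^\Delta<T_1$. The set $\Pi_0$ is given by
finitely many linear inequalities, and $\log T(\xi)$ is the maximum of
finitely many affine functions. All the linear parts depend only on the
exponents. By Theorem \ref{hof}, there is $\xi_0\in\Pi_0$ with $T(\xi_0)=T_0$
and $|\xi-\xi_0|\lesssim\Delta$. Write
$$
\Phi(\xi,T)=\Bigl(\frac1q-\frac12\Bigr)\log\frac T{T_0}+\frac{h(\xi)}T-w(\xi),
\qquad h=\log\frac mr\ge0 .
$$
The functions $h$ and $w$ are Lipschitz with absolute constants. By
\eqref{conv}, $(1/q-1/2)\Delta\le w(\xi)$ and $h(\xi_0)/T_0\le w(\xi_0)$.
Therefore
$$
h(\xi)/T_0\le w(\xi)+C\Delta\le C_1w(\xi)
$$
with a constant $C_1\ge1$. So for $T_2=C_1T_0$ we have
$\Phi(\xi,T_2)\le\log C_1$.

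We have shown that, on $\Pi_0$,
$$
\nu H_{T_1}\le\varepsilon,\qquad\nu G_{T_2}\lesssim\varepsilon,\qquad
\nu\min\{G_{T_1},H_{T_2}\}\lesssim\varepsilon .
$$
Apply Lemma \ref{dec} to $\{F_0,H_{T_1}\}$, $\{F_0,G_{T_2}\}$ and
$\{F_0,G_{T_1},H_{T_2}\}$. Let $x^0$ be the restriction of $x\in M$ to the
union of the three sets corresponding to $F_0$. The third partition splits
$x-x^0$ into $x^1+x^2$. Then $\|x^0\|_X\lesssim\varepsilon$ and
$\|x^i\|_{G_{T_i}}+\|x^i\|_{H_{T_i}}\lesssim\varepsilon$, $i=1,2$. Using
Proposition \ref{p2} twice with $\delta/2$, we get
$d_n(M,X)\lesssim\varepsilon$.

\subsection{The upper estimate in Theorem \ref{t3}}

Let $\sigma>2$ and $J_1=\log(2N)/\log(2\min\{m,K\})$. Then
$1+\log m/\log K\lesssim J_1\lesssim\log N$.

\begin{Sta}\label{p3}
Let $s\in\N$, $s\le k/K$, $0<\vartheta\le1$. There is a subspace $L$ with
$\dim L\le\vartheta n$ such that, for all $x$ with at most $s$ nonzero
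entries,
$$
\dist(x,L)\lesssim J_1^2\vartheta^{-1}k^{1/\sigma}(Ks/k)^{1/2}\|x\|_\infty .
$$
\end{Sta}

\begin{proof}
Let $\|x\|_\infty\le1$. With small $c$ and large $C$, put
$t=\lfloor ck/s\rfloor$, $d=\lceil CJ_1\rceil$,
$R=\lfloor\vartheta t/(2dK)\rfloor$. If $R=0$, then $\mu=Ks/(\vartheta k)$
satisfies $1/J_1\lesssim\mu\le1/\vartheta$. Proposition \ref{p1} with $p=q$
and $K/\vartheta$ in place of $K$ gives the bound
$$
J_1k^{1/\sigma}(\mu^{1/\sigma}+\mu^{1/q})\lesssim
J_1k^{1/\sigma}\mu^{1/2}(J_1^{1/2}+\vartheta^{-1/2}),
$$
which suffices.

Let $R\ge1$; then $t\ge K$. There are unit vectors $v_1,\dots,v_t\in\R^R$ with
$\sum_{b\ne a}|\langle v_a,v_b\rangle|^{2\sigma}\lesssim tR^{-\sigma}$ for
each $a$. To obtain them, take $2t$ normalized random sign vectors, apply
Khintchine's inequality, and discard the $t$ vectors with the largest sums.
Take $d$ independent partitions, and in each cell $\Gamma$ index these vectors
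by its points. Let $L$ be the sum of the spaces
$\{(\langle v,v_b\rangle)_{b\in\Gamma}:v\in\R^R\}$ over all cells. Then
$\dim L\le2dNR/t\le\vartheta n$.

For a set $S$ of $s'\le s$ points, apply Lemma \ref{load} with
$\beta'=2\sigma$ and $u=s't$. The bracket in \eqref{fail} is at most
$(2\min\{m,K\})^{1-\beta}$. So all $d$ partitions fail with probability at
most $(4N)^{-s'}$, and we can fix them so that one of them succeeds for each
$S$.

Let $S$ be the support of $x$, and take the corresponding $S'$ and $f$. Modulo
$L$, the vector $x_{S'}$ is congruent to
$$
y=-\sum_{a\in S'}x_a(\langle v_a,v_b\rangle)_{b\in\Gamma(a)\setminus\{a\}} .
$$
The $j$th column receives $f_j$ terms. If $w_j$ is the largest of their
moduli, then $\sum w_j^{2\sigma}\lesssim s'tR^{-\sigma}$. Hence
$$
\|y\|_X\le\|y\|_{1,\sigma}\le\|f\|_{2\sigma}\|w\|_{2\sigma}
\lesssim(s't)^{1/\sigma}R^{-1/2}.
$$
We repeat this for $x_{S\setminus S'}$, and so on. The support is at least
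halved at each step, so
$\dist(x,L)\lesssim k^{1/\sigma}R^{-1/2}\lesssim
k^{1/\sigma}(dKs/(\vartheta k))^{1/2}$.
\end{proof}

Let $\varepsilon=2\Psi$ and $x\in M$. Take the decomposition $x=x'+x''$ from
Corollary \ref{c2} for $F_1,F_2$, and order the entries of $x''$ by decreasing
modulus. For $s=1,2,4,\dots$, $s\le k/K$, let $x^{(s)}$ consist of the entries
with ranks in $[s,2s)$. The remainder $\tilde x$ satisfies
$\|\tilde x\|_\sigma\le(K/k)^\gamma\|x''\|_q$, whence
$K^{1/\sigma}\|\tilde x\|_\sigma\le\|x''\|_{F_1}\le\varepsilon$. By
Proposition \ref{p1} with $p=q$, a fixed subspace of dimension at most $n/2$
approximates $\tilde x$ with error $\lesssim J_1\varepsilon$. Further,
\begin{equation}\label{dy}
k^{1/\sigma}(Ks/k)^{1/2}\|x^{(s)}\|_\infty\le\|x''\|_{F_2}\le\varepsilon .
\end{equation}
Applying Proposition \ref{p3} for each $s$ with $\vartheta\asymp1/\log N$, we
obtain $d_n(M,X)\lesssim\varepsilon J_1^2\log^2N\lesssim\Psi\log^4N$.

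Now let the additional assumptions of Theorem \ref{t3} hold, and allow the
constants to depend on $\delta$ and the exponents. Then $J_1\lesssim1$. As
before, we may assume that $\Pi_0=\{\xi\in\Pi:\nu F_0\ge\varepsilon\}$ is
nonempty. On this set $\nu F_2\le\varepsilon$.

We claim that $\nu F_2$ has only one point of maximum on $\Pi_0$. Otherwise
the maximum is attained on a segment with direction $v\ne0$. Shortening the
segment, we may assume that the same indices realize the infimum in the
definition of $\nu$ at all its points, and that the same constraints defining
$\Pi_0$ are active there. Let $\alpha$ be such an index, and put
$O=(1/2,1/2)$, $Q=(1/q,1/\sigma)$, $P_\alpha=(1/p_\alpha,1/\theta_\alpha)$.
Then $v\perp O-P_\alpha$. By the general position, $\alpha$ is unique, $v$ is
not parallel to a coordinate axis, and $v$ is not orthogonal to $Q-P_\alpha$
unless $P_\alpha=Q$. Hence a small shift in the direction $O-P_\alpha$ stays
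in $\Pi_0$ and increases $\nu F_2$. This is a contradiction.

Let $s_0$ be the value of $rl$ at the point of maximum. By Theorem \ref{hof},
there is $\eta\in(0,1/2)$, depending only on the exponents, such that
$\nu F_2\cdot(rl/s_0)^{\pm\eta}\le\varepsilon$ on $\Pi_0$. We include the two
monomials $F_2\cdot(rl/s_0)^{\pm\eta}$ in Corollary \ref{c2}. Then the
left-hand side of \eqref{dy} is at most $\varepsilon\mu_s$, where
$\mu_s=\min\{s/s_0,s_0/s\}^\eta$. Take $\vartheta=c\mu_s^{1/2}$ in Proposition
\ref{p3}. Since the sum of $\mu_s^{1/2}$ over dyadic $s$ is bounded, we get
$d_n(M,X)\lesssim\Psi$.

\section{Proof of the lower estimate: Theorems \ref{t1} and \ref{t3}}

Fix a subspace $L$ with $\dim L\le n$, and let
$\mathcal E=\sup_{x\in M}\dist(x,L)$. Rounding $r$ and $l$ down changes $\nu$
and all monomials by bounded factors, so we fix an integer point
$(r,l)\in\Pi$. An $(r,l)$-set is a subset of $I$ that meets at most $l$
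columns, each in at most $r$ points. If $S$ is such a set, then $M$ contains
all vectors supported on $S$ with entries $\pm\nu(r,l)$. Therefore
\begin{equation}\label{dual}
\mathcal E\ge\nu(r,l)\,\|z_S\|_1/\|z\|_{q',\sigma'},\qquad
z\in L^\perp\setminus\{0\};
\end{equation}
primes on exponents denote conjugation. For $v\in\{q,\bar\sigma\}$ we have
\begin{equation}\label{int}
\|z\|_{q',\sigma'}\le k^{1/v-1/\sigma}\|z\|_{v'}
\le k^{1/v-1/\sigma}\|z\|_\infty^{2/v-1}\|z\|_2^{2/v'} .
\end{equation}

The next lemma is a form of the Gaussian partial colouring argument of Gluskin
\cite{Glu}; see also \cite{Rot}.

\begin{Lem}\label{gau}
There is an absolute constant $D$ with the following property. Let a finite
system of vectors $v_b\in\R^s$ satisfy $\sum_b\|v_b\|_2^4\le2s$. Let $g$ be a
standard Gaussian vector in $\R^s$, and let $\zeta(g)$ be the point of
$$
\mathcal B=\{\zeta:\ \|\zeta\|_\infty\le D,\
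|\langle v_b,\zeta\rangle|\le D\text{ for all }b\}
$$
nearest to $g$. Then $\E\langle g,Q\zeta(g)\rangle\ge\tr Q-s/8$ for every
linear contraction $Q$ of $l_2^s$.
\end{Lem}

\begin{proof}
For all $y>0$ we have $\PP(|g_1|\le y)\ge\exp(-Cy^{-4})$. By \v Sid\'ak's
inequality \cite{Sid}, the Gaussian measure of an intersection of symmetric
slabs is at least the product of their measures. Hence
$\PP(g\in\mathcal B)\ge\exp(-3Cs/D^4)$. Maurey's inequality \cite{Mau} states
that $\E\exp(\|g-\zeta(g)\|_2^2/4)\le1/\PP(g\in\mathcal B)$. By Jensen's
inequality, $\E\|g-\zeta(g)\|_2^2\le s/64$ for large $D$. Now use
$\E\langle g,Qg\rangle=\tr Q$ and the Cauchy--Schwarz inequality.
\end{proof}

For $E\subset I$, let $Q^E$ be the orthogonal projection onto the space of
vectors from $L^\perp$ supported on $E$. Then $\tr Q^E\ge|E|-n$, and the
diagonal entries $Q^E_{aa}$ are nondecreasing in $E$. Let a random set $R$
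contain each point of $I$ independently with probability $\pi=3/(2K)$. As in
the analysis of uniform sampling in \cite{Coh},
$$
\pi\sum_{a\in I}\E\bigl(1-Q_{aa}^{R\cup\{a\}}\bigr)
=\E\sum_{a\in R}(1-Q^R_{aa})\le n=\frac23\pi N .
$$
So the set $I_0=\{a:\E Q_{aa}^{R\cup\{a\}}\ge1/4\}$ has at least $N/9$ points.
At least $k/18$ columns contain at least $m/18$ of them. Thus there is an
$(r,l)$-set $S\subset I_0$ with $s=|S|\asymp rl$.

For each $R$, apply Lemma \ref{gau} in $\R^S$ to the rows of $Q^{R\cup S}$
restricted to $S$. Their norms are at most 1, and the sum of the squared norms
is at most $s$. Denote the nearest point by $\zeta_R(g)$, and put
$$
z^R(g)=Q^{R\cup S}\zeta_R(g),\qquad z(g)=\E_Rz^R(g)\in L^\perp .
$$
The vector $z^R(g)$ is supported on $R\cup S$, and $\|z^R(g)\|_\infty\le D$,
$\|z^R(g)\|_2\le D\sqrt s$. Moreover,
$\E_g\langle g,z(g)\rangle\ge s/4-s/8$. Hence for some $g$ the vector $z=z(g)$
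satisfies $\|z_S\|_2^2\ge s/64$, and so $\|z_S\|_1\ge s/(64D)$.

For $a\notin S$ we have $|z_a|\le\pi D$ and $z_a^2\le\pi\E_R(z^R_a)^2$. Thus
$$
\|z_{I\setminus S}\|_\infty\lesssim1/K,\qquad
\|z_{I\setminus S}\|_2^2\lesssim s/K .
$$
By \eqref{int}, $\|z_{I\setminus S}\|_{q',\sigma'}\lesssim rl/\max\{F_1,F_2\}$.
Also $\|z_S\|_{q',\sigma'}\le D\,rl/F_0$. Now \eqref{dual} yields
\begin{equation}\label{low}
\mathcal E\gtrsim\nu\min\{F_0,F_1+F_2\},
\end{equation}
that is, $d_n(M,X)\gtrsim\Psi$. Theorems \ref{t1} and \ref{t3} are proved.

\section{Proof of the lower estimate: Theorem \ref{t2}}

We keep the notation $L$, $\mathcal E$, $r$, $l$. Let $\sigma\le2$,
$h=\log(m/r)$ and $H_T^0=e^{-h/T}H_T$.

\begin{Sta}\label{p4}
There is $C_0=C_0(q,\sigma)\ge1$ such that, for $2\le T\le h/C_0$,
$$
\mathcal E\gtrsim\nu\min\{F_0,\ G_T+H_T^0,\ H_{C_0T}\}.
$$
\end{Sta}

\begin{proof}
Let $Q$ be the orthogonal projection onto $L^\perp$. Since $\tr Q\ge N/2$, at
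least $N/3$ points satisfy $Q_{aa}\ge1/4$. We choose among them a set $S$ such
that the large entries of the corresponding rows of $Q$ do not overlap and lie
in few columns of $I$.

\emph{Step 1: removing overlaps.} Put
$$
\mathcal A(a,a')=\sum_{b\in I}Q_{ab}^2Q_{a'b}^2
+\frac1m\mathbf 1_{\{j(a)=j(a')\}} .
$$
This matrix is symmetric and nonnegative, and its row sums are at most 2. Let
$B=\lceil2T^4\rceil$; for large $C_0$ we have $B\le m$. Colour $I$ with $B$
colours so as to minimize the sum of $\mathcal A(a,a')$ over pairs $a\ne a'$
of the same colour. Recolouring one point cannot decrease this sum. Hence, for
each $a$,
\begin{equation}\label{col}
\sum_{a'\ne a\text{ of the same colour}}\mathcal A(a,a')\le2/B\le T^{-4}.
\end{equation}
In particular, each colour occurs at most $1+2m/B\le3m/B$ times in a column.
Some set $I_1$ of points of one colour with $Q_{aa}\ge1/4$ has cardinality at
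least $N/(3B)$. So at least $k/18$ columns contain at least $m/(6B)$ points of
$I_1$. We fix $l_1=\lceil l/18\rceil$ such columns and denote their
intersections with $I_1$ by $\mathcal C_1,\dots,\mathcal C_{l_1}$.

\emph{Step 2: concentrating the large entries.} Consider the finite set of
pairs $(j,i)$, where $1\le j\le k$, $i\in\mathbb Z_+$, $4^i\le T$. For
$a\in I_1$, let $W_a$ consist of the pairs $(j,i)$ such that
$2^i<\sqrt T|Q_{ab}|\le2^{i+1}$ for some $b$ in the $j$th column. Then
\begin{equation}\label{four}
\sum_{(j,i)\in W_a}4^i\le T .
\end{equation}
Let $\varkappa=(2/q-1)/\gamma$. Since $\sigma\le2$, we have $\varkappa\ge2$.
For a set $W$ of pairs put $\mu(W)=\sum_{(j,i)\in W}(2^i/\sqrt T)^\varkappa$.
By \eqref{four}, $\mu(W_a)\le1$.

Let $\eta=e^{-h/(2T)}$, and let a random set $U$ contain each pair $(j,i)$
independently with probability $\eta2^{-(\varkappa+1)i}$. Then
$\E\mu(U)\le2\eta kT^{-\varkappa/2}$ and, by \eqref{four},
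$$
\pi_a:=\PP(W_a\subset U)\ge e^{-h/2}2^{-(\varkappa+1)T}.
$$
We use a planting argument, as in the proof of the spread lemma in \cite{Mos}.
For $1\le v\le l_1$ choose $a_v\in\mathcal C_v$ uniformly and independently of
$U$. The law of $U\cup W_{a_v}$ has the density
$$
Z_v(W)=\frac1{|\mathcal C_v|}\sum_{a\in\mathcal C_v}\pi_a^{-1}
\mathbf 1_{\{W_a\subset W\}}
$$
with respect to the law of $U$. Hence $\PP(Z_v(U\cup W_{a_v})<1/4)\le1/4$. By
Markov's inequality, there is an outcome for which
$\mu(U)\le8\eta kT^{-\varkappa/2}$ and $Z_v(U\cup W_{a_v})\ge1/4$ for at least
half of the indices $v$. For $U^*=U\cup\bigcup_vW_{a_v}$ we have
\begin{equation}\label{mu}
\mu(U^*)\le l+8\eta kT^{-\varkappa/2}.
\end{equation}
For each of these indices $v$, the number of points $a\in\mathcal C_v$ with
$W_a\subset U^*$ is at least
$$
\frac m{24B}\,e^{-h/2}2^{-(\varkappa+1)T}
=\frac{r\,e^{h/2}}{24B\,2^{(\varkappa+1)T}}\ge r,
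$$
provided that $C_0$ is large. So there is an $(r,l)$-set $S\subset I_1$ with
$s=|S|\ge rl/36$ such that $W_a\subset U^*$ for all $a\in S$.

\emph{Step 3: the dual vector.} For $b\in I$ let
$v_b=\sqrt T\,(Q_{ab}\mathbf 1_{\{|Q_{ab}|\le1/T\}})_{a\in S}$. Expand
$\sum_b\|v_b\|_2^4$ as a sum over $a,a'\in S$. The terms with $a=a'$
contribute at most $s$. By \eqref{col}, the others contribute at most
$sT^{-2}$. So Lemma \ref{gau} applies. Since $\sum_{a\in S}Q_{aa}\ge s/4$,
there is $\zeta\in\mathcal B\subset\R^S$ such that $z=Q\zeta\in L^\perp$
satisfies $\|z_S\|_2^2\ge s/64$. Also $\|z\|_2\le D\sqrt s$.

By \eqref{col}, for each $b$ at most one point $a\in S$ has $|Q_{ab}|>1/T$.
Hence
$$
|z_b|\le DT^{-1/2}+D\max_{a\in S}|Q_{ab}| .
$$
In particular, $\|z\|_\infty\le2D$, and so $\|z_S\|_1\gtrsim rl$.

Let $\Omega_j=\max\{2^i/\sqrt T:(j,i)\in U^*\}$, with $\Omega_j=0$ if there
are no such pairs. Write $z=z'+z''$, where $z'$ is the part of $z$ in the
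columns with $\Omega_j=0$. Since $W_a\subset U^*$ for $a\in S$, we have
$\|z'\|_\infty\lesssim T^{-1/2}$ and $|z''_b|\lesssim\Omega_{j(b)}$. By
\eqref{int},
$$
\|z'\|_{q',\sigma'}\lesssim rl/\max\{G_T,H_T^0\}.
$$
If $e_j$ is the $l_2$-norm of the $j$th column of $z''$, then its
$l_{q'}$-norm is $\lesssim\Omega_j^{2/q-1}e_j^{2/q'}$. We apply H\"older's
inequality with $1/\sigma'=\gamma+1/q'$, and then \eqref{mu}:
$$
\|z''\|_{q',\sigma'}\lesssim\Bigl(\sum_j\Omega_j^\varkappa\Bigr)^\gamma s^{1/q'}
\lesssim\bigl(l^\gamma+(\eta k)^\gamma T^{1/2-1/q}\bigr)(rl)^{1/q'}
=\frac{rl}{F_0}+\frac{rl}{e^{\gamma h/(2T)}H_T^0}.
$$
For $C_0\ge2/\gamma$ the last denominator is $\gtrsim H_{C_0T}$. The
proposition now follows from \eqref{dual}.
\end{proof}

It remains to choose $T$. Put
$$
\Theta=\min_{T\ge2}(G_T+H_T),\qquad\varphi(T)=G_T+H_T^0,\qquad
\psi(T)=H_{C_0T},\qquad C_1=eC_0 .
$$
Then $\varphi(T)+\psi(T)\gtrsim\Theta$ for all $T\ge2$, and
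$\psi(T)\le C_1\varphi(T)$ whenever $T\ge h/C_0$.

If $\psi(2)\le C_1\varphi(2)$, then $\Theta\lesssim\varphi(2)\lesssim F_1+F_2$,
and we use \eqref{low}. Otherwise $h/C_0>2$, and by continuity
$\psi(T)=C_1\varphi(T)$ for some $T\in[2,h/C_0]$. For this $T$ both
$\varphi(T)$ and $\psi(T)$ are $\gtrsim\Theta$, and we use Proposition
\ref{p4}. In both cases $\mathcal E\gtrsim\nu\min\{F_0,\Theta\}$. Hence
$d_n(M,X)\gtrsim\Psi^*$, and Theorem \ref{t2} is proved.

\end{document}
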